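# Protected conductance resonances of a lossy lattice at arbitrary interaction strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider interacting fermions on a chain of $M$ sites that is attached to two zero-temperature reservoirs and loses particles at its center. Without interactions, antisymmetric orbitals are known to conduct almost perfectly despite the loss. We determine the fate of this protection for weak contacts, with no expansion in the interaction or the loss rate. Every protected resonance survives at its noninteracting position, but any nonzero interaction lowers it below the conductance quantum. A single inequality bounds the height from both sides for all $M$. It gives the exact line shape for three sites, and a height of order $1/M$ for long chains. A shallow Fermi sea restores perfect conductance at the lowest resonance for any interaction.

---

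A localized particle loss is one of the simplest ways to open a many-body system, and it can be engineered in cold gases with electron or laser beams [1,2]. Interactions change its effect qualitatively. They renormalize the loss in a quantum wire [3], and they deplete orbitals that would otherwise be dark, meaning immune to the loss [4–6].

Dark orbitals also govern transport. Visuri, Giamarchi and Kollath [7] showed that a free-fermion chain with a lossy central site keeps every second conductance resonance, because antisymmetric orbitals vanish on that site. These resonances reach the conductance quantum as the contacts become weak. The authors left the interacting case open. Later exact results cover finite voltage, Bose statistics and longer-range hopping, all for free particles [8–10]. The closest work on interactions is by Gievers *et al.* [11], who treat an adiabatically contacted wire to first order in the interaction and resum the leading logarithms. Interaction-induced pair loss has also been derived for a dark Andreev channel at strong dissipation [12]. To our knowledge, the fate of the protected resonances has remained unknown.

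In this paper, we settle it in the weak-contact limit, where the free-fermion protection is perfect. The result holds for every odd length, every loss rate and every attractive or repulsive nearest-neighbor interaction. We reduce the problem to a resonant level that is randomly blocked, and we bound its Green's function using the fields it emits. The level broadening is kept to all orders. Full derivations are in the supplementary material (SM).

The chain has $M=2l+1\ge3$ sites and the Hamiltonian ($\hbar=1$)

$$
H_{\rm chain}=\epsilon\sum_{j=-l}^{l}n_j+\sum_{j=-l}^{l-1}\Big[-\tau\,(d_{j+1}^\dagger d_j+{\rm H.c.})+U n_jn_{j+1}\Big].\tag{1}
$$

The loss has the Lindblad operator $\sqrt\gamma\,d_0$, with $\gamma>0$. The reservoirs are free Fermi gases with chemical potentials $\pm V/2$, coupled by

$$
H_t=\sqrt{\Gamma/\pi}\int d\omega\,v(\omega)\big(\psi_{L\omega}^\dagger d_{-l}+\psi_{R\omega}^\dagger d_l+{\rm H.c.}\big).\tag{2}
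$$

The band cutoff $v$ is smooth and compactly supported, with $0\le v\le1$ and $v(0)=1$. As in Ref. [7], the current is $I=-\frac12\partial_t\langle N_L-N_R\rangle$, and the conductance quantum is $G_0=1/2\pi$.

The antisymmetric one-particle states $|b\rangle$, $b=1,\dots,l$, have energies and total weights on the two end sites

$$
E_b=\epsilon-2\tau\cos q_b,\qquad w_b=\frac{2\sin^2q_b}{l+1},\qquad q_b=\frac{\pi b}{l+1}.
$$

The empty lattice is $|0\rangle$, with $E_0=0$. We bring one level $a$ close to the Fermi energy and write $w=w_a$, $E_a=x\Gamma$ and $V=u\Gamma$. By the conductance $G$ we mean the steady-state ratio $I/V$ in the limit $\Gamma\to0$, followed by $u\to0$, at fixed $M$, $U$, $\gamma$ and $x$. All statements hold for every limit point. For $U=0$, $G$ is a Lorentzian in $x$ of height $G_0$ and half-width $w$.

For $U\ne0$, the dark subspace is spanned by $|0\rangle$ and the states $|b\rangle$ (SM, Sec. II). A second particle can still enter from the Fermi sea, but it cannot stay. Reflection commutes with both $H_{\rm chain}$ and $d_0$, so it is a strong symmetry [13] and fixes the outcome.

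A particle that enters through the even end orbital $e=(d_l+d_{-l})/\sqrt2$ is lost and leaves one dark particle behind. At incoming energy $\omega$, the amplitude is

$$
\lambda_{b'b}(\omega)=\sqrt\gamma\,\langle b'|d_0R(\omega+E_b)e^\dagger|b\rangle,\qquad R(E)=(E-K)^{-1},\tag{3}
$$

where $K=H_{\rm chain}-i\gamma n_0/2$ is evaluated at $E_a=0$. The same formula defines $\lambda_{00}$ for the empty lattice.

If the particle enters through the odd orbital $o=(d_l-d_{-l})/\sqrt2$, the pair is reflection-even and both particles are lost. In units of $\Gamma$, this happens at the rate

$$
k_b=\frac\gamma\pi\int_{-\infty}^0d\omega\,v^2\,\big\|d_0R(\omega+E_b)o^\dagger|b\rangle\big\|^2 .\tag{4}
$$

Finally, the empty lattice captures a particle into a nonresonant dark level at the rate $r=2\sum_{b<a}w_bv(E_b)^2$. Together, these processes damp the coherence between $|0\rangle$ and $|a\rangle$ at the rate

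$$
\kappa=\frac{r+k_a}{2}+\frac1{2\pi}\int_{-\infty}^0d\omega\,v^2\sum_{b=1}^l\big|\lambda_{ba}-\delta_{ba}\lambda_{00}\big|^2 .\tag{5}
$$

The $b=a$ term is a which-path dephasing of the kind caused by a charge detector [14]. Here the loss current plays the role of the detector.

While a level $b\neq a$ is occupied, the resonance is blocked. Let $Z$ be the steady-state probability that it is open, that is, that the lattice is in $|0\rangle$ or $|a\rangle$. Unlike external telegraph noise [15], the blocking depends on the occupation of the resonant level, so the equations of motion do not close. Our main result is that nevertheless $G=G_0\,{\rm Re}\,g$, where the complex number $g$ obeys

$$
\boxed{\begin{aligned}
&\Theta\equiv{\rm Re}\,g-\Big(1+\frac{k_a}{2w}\Big)|g|^2\ \ge\ 0,\\[2pt]
&\Big|\big[\kappa+(2Z-1)w+i\Delta\big]g-wZ\Big|^2\le4w^2Z(1-Z)\,\Theta .
\end{aligned}}\tag{6}
$$

The detuning $\Delta$ equals $x$ plus a finite Lamb shift. The resonance therefore stays within $O(\Gamma)$ of its noninteracting position, however strong the interaction is.

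For three sites there is a single dark level, so $w=Z=1$ and $r=k_a=0$. The inequality then becomes an equation. For wide reservoirs ($v\to1$),

$$
\frac G{G_0}=\frac{1+\kappa}{(1+\kappa)^2+\Delta^2},\qquad
\kappa=\frac{\gamma\tau^2U^2}{\pi}\int_{-\infty}^0\frac{\omega^2\,d\omega}{|D_0(\omega)D_U(\omega)|^2},\tag{7}
$$

with $D_U=\omega(\omega-U+i\gamma/2)-2\tau^2$. When $\gamma,|U|\ll\tau$, the peak height is

$$
\frac{G_{\rm peak}}{G_0}=\frac{\gamma^2+U^2}{\gamma^2+2U^2}.\tag{8}
$$

A weak loss, $\Gamma\ll\gamma\ll|U|$, thus halves the conductance. A strong loss restores it, since $\kappa\le2U^2/\gamma^2$ for all parameters. The second particle is then removed before it can detect the first.

For any $M\ge5$, Eq. (6) bounds the value $G_{\rm peak}$ at $\Delta=0$ from both sides:

$$
0<\frac{wZ}{(\sqrt w+\sqrt\kappa)^2}\le\frac{G_{\rm peak}}{G_0}\le\frac{2w}{2w+k_a}<1 .\tag{9}
$$

Here $Z\ge k_{\min}/(2+k_{\min})$, with $k_{\min}=\min_bk_b>0$. The upper bound holds at every detuning. Away from the dark levels, $G$ vanishes in the same limit. All $l$ protected resonances therefore survive every interaction, and none remains perfect.

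We now turn to long chains, with $q_a\to q_F\in(0,\pi)$ and $v=1$ on the lattice band. Let $\nu=(q_F-\sin q_F\cos q_F)/\pi$. Since $w\simeq4\sin^2q_F/M$ is small, Eq. (6) again fixes the line shape:

$$
\frac G{G_0}=\frac{wZ\kappa}{\kappa^2+\Delta^2}+O(M^{-3/2}).\tag{10}
$$

For any $U\neq0$ and $\gamma$, the probability of the empty lattice tends to $1/2$, and asymptotically $2\nu\le\kappa\le6\nu$. Hence, up to terms that vanish as $M\to\infty$,

$$
\frac{\sin^2q_F}{3\nu}\le M\,\frac{G_{\rm peak}}{G_0}\le\frac{2\sin^2q_F}{\nu}.\tag{11}
$$

If $U\to0$ is taken after $\Gamma\to0$ and before $M\to\infty$, then $Z\to1/2$ and $\kappa\to2\nu$, so that

$$
G_{\rm peak}\simeq G_0\,\frac{\sin^2q_F}{\nu M}.\tag{12}
$$

At the band center, an arbitrarily weak interaction of either sign thus lowers the peak from $G_0$ to $2G_0/M$, independently of $\gamma$. The reason is that a resonant particle needs a time of order $M/\Gamma$ to leave, while a partner that removes it arrives within a time of order $1/\Gamma$.

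The partners come from the occupied states of the reservoirs, which suggests a remedy. Take the lowest dark level, $a=1$, and a Fermi sea of depth $E_F$, so that $v=0$ for $\omega<-E_F$ and $v=1$ on $[0,4\tau]$. Then $\kappa$ and $1-Z$ are $O(E_F)$. Equations (7) and (9) give $G_{\rm peak}\to G_0$ as $E_F\to0$, for every $M$, $U$ and $\gamma$.

In summary, reflection symmetry protects the existence and position of the resonances against interactions of any strength. Their height is set by the two-particle rates (4) and (5). The result concerns the limit $\Gamma\to0$, which is not uniform in $U$ or $M$, and we have not shown that this limit commutes with $V\to0$. For intermediate lengths we obtain bounds and no closed formula. The crossover to the free-fermion result at finite $\Gamma$ remains open, as does the case of spinful fermions.

---

# Supplementary material

## I. Observables

Operators evolve with $T_t=e^{t\delta}$, where

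$$
\delta=\mathcal L+i[H_{\rm res}+H_t+x\Gamma N,\,\cdot\,],\qquad
\mathcal LY=i(K^\dagger Y-YK)\pm\gamma\,d_0^\dagger Yd_0 .
$$

Here $H_{\rm res}=\sum_{\alpha=L,R}\int d\omega\,\omega\,\psi^\dagger_{\alpha\omega}\psi_{\alpha\omega}$, and $N$ counts the particles in the lattice. The lower sign applies to operators of odd fermion parity. With this convention the loss is equivalent to an empty third reservoir [9], and $\mathcal L$ acts only on the lattice factor of a product.

A steady state is any limit point of time averages, starting from the Fermi seas and a lattice state of definite particle number. For a lattice operator $A$, define positive spectral measures by

$$
\langle A^\dagger\,T_tA\rangle=\int e^{-i\omega t}d\mu_A^<,\qquad
\langle (T_tA)\,A^\dagger\rangle=\int e^{-i\omega t}d\mu_A^>\qquad(t\ge0).
$$

We use the Meir–Wingreen formula [16], which is exact for an interacting region coupled to free reservoirs. The inflow from reservoir $\alpha$, with Fermi function $n_\alpha$ and end site $d_\alpha$, is

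$$
I_\alpha=2\Gamma\int v^2\big[n_\alpha\,d\mu^>_{d_\alpha}-(1-n_\alpha)\,d\mu^<_{d_\alpha}\big],\qquad I=\tfrac12(I_L-I_R).\tag{S1}
$$

## II. Dark states of the isolated lattice

As an auxiliary step, we identify the dark subspace, the largest $H_{\rm chain}$-invariant subspace annihilated by $d_0$. Write $A\approx0$ if $A$ annihilates it. Then $[A,H_{\rm chain}]\approx0$ as well.

Let $e_j,o_j=(d_j\pm d_{-j})/\sqrt2$, $N_j=n_j+n_{-j}$ and $S_j=e_j^\dagger o_j+o_j^\dagger e_j$. The interaction reads

$$
Un_0N_1+\frac U2\sum_{j=1}^{l-1}(N_jN_{j+1}+S_jS_{j+1}).
$$

From $[d_0,H_{\rm chain}]\approx0$ we get $e_1\approx0$. Suppose that $e_1,\dots,e_j\approx0$ and, if $j>1$, that $o_{j-1}o_j\approx0$. Then $[e_j,H_{\rm chain}]\approx0$ reduces to

$$
-\Big(\tau+\frac U2o_{j+1}^\dagger o_j\Big)e_{j+1}+\frac U2e_{j+1}^\dagger o_{j+1}o_j\approx0 .
$$

The first term leaves the orbital $e_{j+1}$ empty and the second leaves it filled, so they vanish separately. The bracket is invertible because $o_{j+1}^\dagger o_j$ is nilpotent. Hence $e_{j+1}\approx0$ and, for $U\ne0$, $o_jo_{j+1}\approx0$.

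By induction, dark states contain no even particles and no adjacent pairs. The interaction therefore vanishes on them, and we may commute with the hopping term alone. If $o_io_j\approx0$ whenever $|i-j|\le n$, this gives

$$
o_{i-1}o_{i+n}+o_io_{i+n+1}\approx0,\qquad o_0\equiv0 .
$$

Starting from $i=1$, the claim follows for distance $n+1$. Thus dark states contain at most one particle, in an odd orbital. Conversely, all such states are dark.

A real eigenvalue of $K$ requires an eigenvector annihilated by $d_0$. On the orthogonal complement of the dark subspace, which we call bright, all eigenvalues of $K$ therefore have negative imaginary parts.

## III. Weak-contact limit

The usual weak-coupling limit [17] does not resolve a level within $O(\Gamma)$ of a sharp Fermi edge. We keep the resonant tunneling exactly and remove the remaining terms with correctors, following the method of Ref. [18].

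### A. Slow and fast lattice operators

Let $P_i=|i\rangle\langle i|$ for $i=0,\dots,l$, and set $c=|0\rangle\langle a|$ and $Q=P_0+P_a$. The map

$$
\mathcal PY=\sum_{E_i=E_j}P_iYP_j
$$

projects onto the algebra $\mathcal D$ spanned by $P_i$, $c$ and $c^\dagger$. In particular, $\mathcal Pe=0$ and $\mathcal Po=\sqrt w\,c$.

The jump term of $\mathcal L$ is triangular in the particle number. The eigenvalues of $\mathcal L$ are thus $i(\bar z_1-z_2)$, with $z_{1,2}$ eigenvalues of $K$. By Sec. II, zero has multiplicity $\dim\mathcal D$. It has no Jordan block, since $e^{t\mathcal L}$ is bounded. Because $\mathcal P\mathcal L=0$, it follows that $\mathcal PY=0$ exactly when $Y=\mathcal LY'$ for some $Y'$. We call such $Y$ *fast*.

For $X\in\mathcal D$, let $\tilde X$ be the long-time average of $e^{t\mathcal L}X$. The map $X\mapsto\tilde X$ is completely positive and unital. We have $\mathcal L\tilde X=0$, and $\tilde X$ acts as $X$ on dark kets and bras. Every lattice operator is the sum of such a *slow* operator and a fast one.

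### B. Reservoir fields

The combinations $\psi_{e,o}=(\psi_R\pm\psi_L)/\sqrt2$ couple to $e$ and $o$. Write $\psi(\phi)=\int\phi(\omega)\psi_\omega\,d\omega$ and $\phi_s=e^{-i\omega s}\phi$. Differentiating $\langle\psi(\phi_{t-s})^\dagger\psi(\phi_{t-s})\rangle_s$ in $s$ and using the Cauchy–Schwarz inequality gives

$$
\langle\psi(\phi)^\dagger\psi(\phi)\rangle_t^{1/2}\le\langle\psi(\phi_t)^\dagger\psi(\phi_t)\rangle_0^{1/2}+\sqrt{\Gamma/\pi}\int_0^t ds\,\Big|\int v\phi_s\,d\omega\Big| .
$$

For smooth $\phi$ with compact support in $\omega>0$, and for small $\Gamma$, we obtain uniformly in time

$$
\langle\psi(\phi)^\dagger\psi(\phi)\rangle^{1/2}\le C\sqrt\Gamma\,\mathcal N(\phi),\qquad
\mathcal N(\phi)=\|\phi\|_2+\int_0^\infty ds\,\Big|\int v\phi_s\,d\omega\Big| .\tag{S2}
$$

The same bound holds for holes at $\omega<0$. It passes to steady states and to the functionals $\langle A^\dagger\cdot A\rangle$ with $A$ a lattice operator, and it is preserved by time evolution.

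Modes near the Fermi edge are described by the *slow fields*

$$
\xi[p]=-i\sqrt{\Gamma/2\pi}\int ds\,p(\Gamma s)\,\psi_o(v_s),
$$

with $p$ compactly supported and piecewise Lipschitz. Their norm is at most $\|p\|_2$, and their frequency profile is bounded by $C\sqrt\Gamma\,v/|\omega|$. Hence $\delta\xi[p]=O(\sqrt\Gamma)$. As $\Gamma\to0$, $\{\xi[p],\xi[p']^\dagger\}\to\int p\bar p'$. In the limit we can therefore write $\xi[p]=\int p(y)\xi(y)\,dy$ with a canonical chiral field. It is incoming for $y>0$ and outgoing for $y<0$.

Two fields with $\Gamma$-independent profiles may be replaced by their Fermi-sea contraction, up to $o(1)$, even when multiplied by lattice operators and slow fields. To see this, approximate the profiles in $L^2$ by smooth ones that vanish near $\omega=0$, put the fields in normal order, and apply (S2).

Let $\alpha_\theta$, with $\theta=\Gamma t$, be the evolution generated by

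$$
H_{\rm res}+x\Gamma c^\dagger c+H_r,\qquad H_r=\mathcal PH_t=\sqrt{\Gamma w/\pi}\,\big[\psi_o(v)^\dagger c+{\rm H.c.}\big].
$$

For $Q=0$ it translates the profiles. For $Q=1$ it is quadratic and maps $\beta_0c+\xi[p_0]$ to $\beta_\theta c+\xi[p_\theta]$, with

$$
\begin{aligned}
p_\theta(y)&=p_0(y-\theta)+\sqrt{2w}\,\beta_{\theta-y}\,\mathbf 1_{0<y<\theta},\\
\partial_\theta\beta_\theta&=-ix\beta_\theta-\frac{\sqrt{2w}}{2\pi}\int ds\,\Sigma(s)\,p_\theta(\Gamma s).
\end{aligned}\tag{S3}
$$

The kernel $\Sigma(s)=\int v^2e^{-i\omega s}d\omega$ decays rapidly and obeys $\int\Sigma=2\pi$ and ${\rm Re}\int_0^\infty\Sigma=\pi$. By Grönwall's inequality, $\beta_\theta$ is Lipschitz uniformly in $\Gamma$ and converges to the solution of

$$
\partial_\theta\beta_\theta=-(w+ix')\beta_\theta-\sqrt{2w}\,p_0(-\theta),\tag{S4}
$$

where $x'-x$ is a constant. Also, $p_\theta(y)$ has bounded variation in $\theta$, uniformly in $y$.

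### C. Elimination of the fast terms

Let $F$ be a polynomial in slow fields with coefficients in $\mathcal D$, and let $\tilde F$ be the same polynomial with $X\to\tilde X$. For any initial state obeying (S2), we show that

$$
\langle\tilde F\rangle_{\theta/\Gamma}=\big\langle\widetilde{\alpha_\theta F}\big\rangle_0+\int_0^\theta d\theta'\,\big\langle\widetilde{\mathcal W\alpha_{\theta-\theta'}F}\big\rangle_{\theta'/\Gamma}+o(1),\tag{S5}
$$

where $\mathcal W$ is a linear map on $\mathcal D$.

Set $F_t=\alpha_{\theta-\Gamma t}F$. In $(\partial_t+\delta)\tilde F_t$ the slow parts cancel by the definition of $\alpha$. What remains is the fast part of $i[H_t+x\Gamma N,\tilde F_t]$. It is a finite sum of terms

$$
\text{(a)}\ \ \Gamma f(t)\,Y\Phi_t,\qquad\text{(b)}\ \ \sqrt\Gamma f(t)\,\psi^{(\dagger)}(v)\,Y\Phi_t .
$$

Here $Y$ is fast and $\Phi_t$ is a product of slow fields. By (S3), $f$ has bounded variation on $[0,\theta/\Gamma]$, uniformly in $\Gamma$. In (b), $\dot f=O(\Gamma)$.

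For type (a), write $Y=\mathcal LY'$. Then $Y\Phi_t=(\partial_t+\delta)(Y'\Phi_t)+O(\sqrt\Gamma)$. Integration by parts shows that the time integral of such a term has expectation $O(\sqrt\Gamma)$.

For type (b), split $v=v^{(0)}+v^{(1)}$ smoothly. We choose $v^{(1)}$ to vanish near $\omega=0$, and the support of $v^{(0)}$ so narrow that $i\omega-\mathcal L$ is invertible there on fast operators. For fixed $\eta>0$, add to $\tilde F_t$ the corrector

$$
B_t=\sqrt\Gamma f\int d\omega\,\psi_\omega\Big[\frac{v^{(0)}}{i\omega-\mathcal L}+\frac{v^{(1)}}{\eta+i\omega-\mathcal L}\Big]Y\;\Phi_t ,
$$

with $i\omega\to-i\omega$ for $\psi^\dagger$. Its norm is $O(\sqrt\Gamma)$, and its derivative cancels (b). Apart from terms $O(\Gamma^{3/2})$, it leaves three contributions.

1. The regulator leaves terms $\sqrt\Gamma f\,\psi^{(\dagger)}(\phi_\eta)Y'\Phi_t$. Here $\phi_\eta$ is a matrix element of $\eta\int_0^\infty ds\,e^{-\eta s}v^{(1)}_se^{s\mathcal L}$. Plancherel's theorem gives $\|\phi_\eta\|_2=O(\sqrt\eta)$. Since $vv^{(1)}$ is smooth, the second term of $\mathcal N(\phi_\eta)$ is $O(\eta)$. Both estimates hold separately for $\omega>0$ and $\omega<0$. Moving either part through $\Phi_t$ costs $O(\sqrt\Gamma\|\phi_\eta\|_2)$. By (S2), the expectation is $O(\Gamma\sqrt\eta)$.

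2. By (S3), $\partial_t+\delta$ maps a factor of $\Phi_t$ to a multiple of $\sqrt\Gamma\,\beta\,\psi_o(v)$, or its adjoint, plus $O(\Gamma)$. We contract this field with the one in $B_t$. The lattice factor is still fast, so the result is of type (a), up to $o(\Gamma)$.

3. The commutator of $H_t$ with the other factors of $B_t$ is of order $\Gamma$ and contains two fields with fixed profiles. After contraction, its fast part is of type (a). Its slow part defines $\Gamma\mathcal W$.

Integrating over $t$, and letting $\Gamma\to0$ and then $\eta\to0$, gives (S5). The existence of the limit $\eta\to0$ is seen explicitly below.

### D. Rates

Since $\Phi_t$ is a spectator in contribution 3, it suffices to take $F=X\in\mathcal D$. Let $|i\rangle$ and $|j\rangle$ be dark states of equal energy $E$, now including the unbiased Fermi sea, from whose energy we measure $H_{\rm res}$. Then $\Gamma\langle j|\mathcal WX|i\rangle=\langle j|i[H_t,B]|i\rangle$. Define

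$$
H_t'=H_t-H_r,\qquad|\chi_i\rangle=(E+i\eta-K-H_{\rm res})^{-1}H_t'|i\rangle .
$$

Next to a dark ket or bra, the jump term of $\mathcal L$ vanishes, and the fast part of $[H_t,\tilde X]$ acts as $[H_t',\tilde X]$. Therefore, as $\eta\to0$,

$$
\Gamma\langle j|\mathcal WX|i\rangle=i\langle j|[H_t',\tilde X]|\chi_i\rangle+i\langle\chi_j|[H_t',\tilde X]|i\rangle .
$$

Insert $H_t'|i\rangle=(E+i\eta-K-H_{\rm res})|\chi_i\rangle$ and its adjoint, and use $\mathcal L\tilde X=0$. With $\sigma_i=\langle i|H_t'|\chi_i\rangle$,

$$
\Gamma\langle j|\mathcal WX|i\rangle=\langle\chi_j|\big(2\eta\tilde X\pm\gamma d_0^\dagger\tilde Xd_0\big)|\chi_i\rangle-i(\sigma_i-\bar\sigma_j)\langle j|X|i\rangle .\tag{S6}
$$

For odd $X$, the minus sign cancels against the sign from contracting the two reservoir operators across $\tilde X$. Setting $X=1$ shows that $-2\,{\rm Im}\,\sigma_i$ is the sum of all rates out of $|i\rangle$, including processes that return to $|i\rangle$.

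The term with $2\eta$ survives only at real poles. For $b\neq a$ it gives the rate $2w_bv(E_b)^2$, for $0\to b$ if $E_b<0$ and for $b\to0$ if $E_b>0$.

In the term with $\gamma$, the state $d_0Re^\dagger|b\rangle$ has one particle and is odd, hence dark. This gives jumps $b\to b'$ at the rate $\pi^{-1}\int_{-\infty}^0v^2|\lambda_{b'b}|^2d\omega$. The state $d_0Ro^\dagger|b\rangle$ is even and decays to the vacuum. This gives jumps $b\to0$ at the rate $k_b$.

For $X=c$, $i=a$ and $j=0$, the first term of (S6) is $(\Gamma/\pi)\int_{-\infty}^0v^2\bar\lambda_{00}\lambda_{aa}\,d\omega$. Adding ${\rm Im}(\sigma_a+\sigma_0)$ to its real part completes the square in Eq. (5) and gives $-\Gamma\kappa$. The imaginary part is a level shift. We move it into $\alpha$, which replaces $x'$ by $\Delta$ in (S4).

Thus $\mathcal W$ is a Lindblad generator made of the jumps above and a dephasing of level $a$, and $\mathcal Wc=-\kappa c$. It is bounded, so iterating (S5) gives a convergent Dyson series for the semigroup

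$$
\mathcal T_\theta=\alpha_\theta+\int_0^\theta d\theta'\,\mathcal T_{\theta'}\mathcal W\alpha_{\theta-\theta'} .\tag{S7}
$$

Limits of steady states are stationary under $\mathcal T_\theta$.

Two-time functions converge as well. Apply (S5) to $\langle A^\dagger\cdot A\rangle$ with $A=1+i^n\tilde c$ and $A=1+i^n\tilde c^\dagger$, $n=0,\dots,3$, and use polarization. The initial values match because $\tilde X\tilde X'-\widetilde{XX'}$ is fast, and a fast operator times slow fields has steady expectation $O(\sqrt\Gamma)$.

### E. Current

Along a subsequence, the lattice state tends to a mixture $\sum_ip_iP_i$, which is reflection-symmetric. The measures in (S1) converge weakly to those of the isolated lossy chain in this state, and these agree at the two ends. For small fixed $\omega_0$, the region $|\omega|>\omega_0$ therefore contributes $o(\Gamma)$ to $I$.

Write $d_{\pm l}=\pm\sqrt{w/2}\,\tilde c+Y$, with $Y$ fast. The time average of $e^{t\mathcal L}Y$ vanishes, so the limiting measures of $Y$ have no atom at $\omega=0$. For any set $S$, $\mu_A^\gtrless(S)^{1/2}$ is a seminorm in $A$. We may thus drop $Y$ in $|\omega|\le\omega_0$, with an error that vanishes as $\omega_0\to0$. This leaves

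$$
I=\tfrac12\Gamma w\,(\mu^>_{\tilde c}+\mu^<_{\tilde c})\big([-V/2,V/2]\big)+o(\Gamma).
$$

If no dark level is resonant, both end operators are fast and $I=o(\Gamma)$.

On the scale $\omega\sim\Gamma$, the measure converges to that of the model (S7). The next section shows that this limit has a bounded density. Hence

$$
\frac IV\to\frac{G_0}u\int_{-u/2}^{u/2}d\Omega\;{\rm Re}\,g(0^+-i\Omega),\qquad
g(z)=w\int_0^\infty d\theta\,e^{-z\theta}\langle\{c^\dagger,\mathcal T_\theta c\}\rangle .\tag{S8}
$$

## IV. Bound on the Green's function

We use input and output fields [19]. Projecting onto the outgoing field alone would give the familiar unitarity bound on the elastic scattering amplitude [20]. The additional step is to project also onto the outgoing field weighted by $Q-Z$, where $Z=\langle Q\rangle$.

First, represent the jump $a\to0$ by a second chiral field $\zeta$ with empty input. It couples as in (S3) and (S4), with $\sqrt{k_a}$ in place of $\sqrt{2w}$. This moves a damping $k_a/2$ from $\mathcal W$ to $\alpha$ and leaves all correlations of the original operators unchanged. The stationary state extends to the larger model by time averaging.

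On odd operators, define $(X,Y)=\langle\{X^\dagger,Y\}\rangle$. The Schwarz inequality for completely positive maps and stationarity make $\mathcal T_\theta$ a contraction for this product. For ${\rm Re}\,z>0$ and $\mathcal R=\int_0^\infty e^{-z\theta}\mathcal T_\theta\,d\theta$, the form

$$
\langle\!\langle X,Y\rangle\!\rangle=(X,\mathcal RY)+(\mathcal RX,Y)
$$

is therefore positive semidefinite. We have $(c,c)=Z$ and $\langle\!\langle c,c\rangle\!\rangle=2\,{\rm Re}\,g/w$.

For small $h$, let $\xi_{\rm in}$ and $\xi_{\rm out}$ be the averages of $\xi(y)$ over $(0,h)$ and $(-h,0)$, and likewise for $\zeta$. These operators have norm $h^{-1/2}$. Consider

$$
Y_1=\xi_{\rm out},\qquad Y_2=(Q-Z)\,\xi_{\rm out},\qquad Y_3=\zeta_{\rm out}.
$$

The projector $Q$ commutes with all of $\mathcal D$. Each $Y_n$ therefore anticommutes with every odd operator built from $\mathcal D$ and incoming fields. These include $\mathcal T_\theta c$, and $\mathcal T_\theta Y_m$ for $\theta\ge h$. For $\theta<h$, we use $\mathcal T_\theta-\alpha_\theta=O(h)$ and translate the profile. This gives

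$$
(Y_n,\mathcal T_\theta Y_m)=\delta_{nm}\,\rho_n\frac{h-\theta}{h^2}+O(1),\qquad\rho_1=\rho_3=1,\quad\rho_2=Z(1-Z).
$$

Thus $\langle\!\langle Y_n,Y_m\rangle\!\rangle\to\delta_{nm}\rho_n$ as $h\to0$, and $\langle\!\langle c,Y_n\rangle\!\rangle=(c,\mathcal R\mathcal T_hY_n)+O(\sqrt h)$.

Equations (S3), (S4) and (S7) give, with errors $O(\sqrt h)$ in operator norm,

$$
\begin{aligned}
\mathcal T_hY_1&=\xi_{\rm in}-\sqrt{2w}\,c,\qquad\mathcal T_hY_3=\zeta_{\rm in}-\sqrt{k_a}\,c,\\
\mathcal T_hY_2&=(Q-Z)\,\xi_{\rm in}-(1-Z)\sqrt{2w}\,c,\\
(\mathcal T_hc-c)/h&=-(w+\kappa+i\Delta)\,c+\sqrt{2w}\,Q\xi_{\rm in}+\sqrt{k_a}\,Q\zeta_{\rm in}.
\end{aligned}
$$

Incoming fields are only translated by $\mathcal T_\theta$, so $(c,\mathcal R\xi_{\rm in})=(c,\mathcal R\zeta_{\rm in})=0$. Also $(c,\mathcal RQ\zeta_{\rm in})=0$, because the input of $\zeta$ is empty. The last line then determines $(c,\mathcal RQ\xi_{\rm in})$, since $\mathcal R(\mathcal T_hc-c)/h\to z\mathcal Rc-c$. We find

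$$
\langle\!\langle c,Y_1\rangle\!\rangle\to-\frac{\sqrt{2w}\,g}{w},\qquad
\langle\!\langle c,Y_3\rangle\!\rangle\to-\frac{\sqrt{k_a}\,g}{w},\qquad
\langle\!\langle c,Y_2\rangle\!\rangle\to\frac{\Lambda g-wZ}{w\sqrt{2w}},
$$

with $\Lambda=z+\kappa+(2Z-1)w+i\Delta$. Bessel's inequality now reads

$$
(2w+k_a)|g|^2+\frac{|\Lambda g-wZ|^2}{2wZ(1-Z)}\le2w\,{\rm Re}\,g .\tag{S9}
$$

If $Z(1-Z)=0$, the second term is absent, and the Cauchy–Schwarz inequality gives $\Lambda g=wZ$.

In particular $|g|\le1$, so the spectral density is bounded, and (S9) extends to almost all boundary values $z=-i\Omega$. The condition is convex in $g$ and continuous in $z$ and $Z$ once the denominator is cleared. Averaging over the window in (S8) and letting $u\to0$ gives Eq. (6).

## V. Heights of the resonances

### A. Three sites

The states $e^\dagger|a\rangle$ and $d_0^\dagger|a\rangle$ span an invariant subspace, on which

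$$
K=\begin{pmatrix}0&-\sqrt2\tau\\-\sqrt2\tau&U-i\gamma/2\end{pmatrix}.
$$

Hence $\lambda_{aa}=-\sqrt{2\gamma}\,\tau/D_U$, and similarly $\lambda_{00}=-\sqrt{2\gamma}\,\tau/D_0$. Equations (5) and (6) give Eq. (7).

The bound $\kappa\le2U^2/\gamma^2$ follows from $|D_U|\ge\gamma|\omega|/2$ and $\int_{-\infty}^0|\lambda_{00}|^2d\omega=\pi$. For $\gamma,|U|\ll\tau$, the integral is concentrated near $\omega=-\sqrt2\tau$, where

$$
D_U\simeq-2\sqrt2\tau\,\big(\omega+\sqrt2\tau-U/2+i\gamma/4\big).
$$

The resulting convolution of two Lorentzians gives $\kappa=U^2/(U^2+\gamma^2)$, and hence Eq. (8).

### B. Arbitrary length

For a bright vector $|\Psi\rangle$, the measure

$$
\frac\gamma{2\pi}\|d_0R(\omega)\Psi\|^2d\omega=-\frac1\pi{\rm Im}\langle\Psi|R(\omega)|\Psi\rangle\,d\omega\tag{S10}
$$

has mass $\|\Psi\|^2$ and Fourier transform $\langle\Psi|e^{-iKt}|\Psi\rangle$ for $t\ge0$. For $M\ge5$, $\|o^\dagger|b\rangle\|^2=1-w_b>0$. The density is then a nonzero rational function, so $k_b>0$.

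The rates from $|0\rangle$ and from $|a\rangle$ into the blocked states are each at most 2. Stationarity of $Q$ gives $2Z\ge(1-Z)k_{\min}$, which is the stated bound on $Z$. The upper bound in Eq. (9) follows from $\Theta\ge0$.

For the lower bound, set $\Delta=0$ and $y=(\kappa-w)g-wZ$. Combining Eq. (6) with the identity

$$
|y+2wZg|^2+4w^2Z(1-Z)|g|^2=(1-Z)|y|^2+Z|y+2wg|^2
$$

gives $|y|^2\le4w^2Z\,{\rm Re}\,g$ for $Z<1$. Write ${\rm Re}\,g=wZs^2$ with $s\ge0$. Then $1-(\kappa-w)s^2\le2\sqrt w\,s$, or $(1-\sqrt w\,s)^2\le\kappa s^2$. Hence $s\ge(\sqrt w+\sqrt\kappa)^{-1}$. For $Z=1$, $g=w/(w+\kappa)$ obeys the same bound.

For the shallow Fermi sea and $a=1$, we have $r=0$. Since $R$ is bounded on bright states, all integrals over $\omega<0$ are $O(E_F)$. Each blocked state empties at a rate of at least $2w_b$. Therefore $\kappa$ and $1-Z$ are $O(E_F)$.

### C. Long chains

Apply (S10) to $|\Psi\rangle=m^\dagger|b\rangle$, with $m=e,o$. At $U=0$ this vector evolves as a Slater determinant, one of whose orbitals is bounded by $(l+1)^{-1/2}$ on every site. Its projection on adjacent pairs has norm at most $2(l+1)^{-1/2}$. By Duhamel's formula, the interaction changes the Fourier transform by at most $2|U|t/\sqrt{l+1}$.

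At $U=0$, after removing the phase $e^{-iE_bt}$, the transform equals $\langle0|m\,e^{-iKt}m^\dagger|0\rangle+O(w_b)$. At fixed $t$, this tends to the return amplitude at the end of a semi-infinite chain. By Lévy's continuity theorem, the measures converge to the semicircle $(2/\pi)\sin^2q\,dq$, with $\omega=\epsilon-2\tau\cos q$, along any sequence of levels $b$. The mass of the semicircle at $\omega<0$ is $\nu$. Thus, uniformly in $b$ and in bounded $U$,

$$
r,\quad k_b,\quad\frac1\pi\int_{-\infty}^0v^2|\lambda_{00}|^2d\omega,\quad\frac1\pi\int_{-\infty}^0v^2\sum_{b'}|\lambda_{b'b}|^2d\omega\quad\longrightarrow\quad2\nu .
$$

Equation (5) and the triangle inequality give $2\nu\le\kappa\le6\nu$ asymptotically. Equation (6) gives $|\Lambda g-wZ|\le w|g|^{1/2}$ at $z=0$. Since $|g|\le1$, this implies first $g=O(w)$ and then Eq. (10).

The total rates are bounded uniformly in $M$, and so is $\mathcal W$. For $\theta\le1$, $\|\alpha_\theta P_i-P_i\|=O(\sqrt w)$. Taking the stationary expectation of (S7) at $\theta=1$ therefore gives

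$$
\langle\mathcal WP_i\rangle=O(\sqrt w).
$$

For $i=0$ this reads $2\nu(1-p_0)-2\nu p_0=o(1)$, so $p_0\to1/2$. With $p_0\le Z\le1$, Eq. (11) follows.

Finally, $e^\dagger|b\rangle$ lies in the reflection-odd two-particle sector. There $K$ has no real eigenvalue even at $U=0$, because one particle occupies a decaying even orbital. Hence $\lambda_{b'b}\to\delta_{b'b}\lambda_{00}$ as $U\to0$ at fixed $M$. The integral in Eq. (5) and all jumps into $|a\rangle$ vanish in this limit. The balance for $i=a$ then gives $k_ap_a=O(\sqrt w)$. Thus $\kappa\to2\nu$ and $Z\to1/2$ as $M\to\infty$, which gives Eq. (12).
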